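# The one-dimensional Axelrod model with Poisson traits has no ordered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Axelrod's model each vertex of a graph holds a list of $F$ opinions, called traits. Neighbours copy traits from each other at a rate proportional to the number they already share. Simulations in one dimension have indicated an ordered phase when the initial traits are Poisson with small mean. We prove that there is no such phase: for every $F$ and every positive mean, the line freezes into finite domains. Two sufficiently rare traits are enough to cause this. For the uniform law on $q$ traits we prove freezing when $F\le\frac56(q-1)$, where the previous range was about $F\le 0.567q$.

## 1 Introduction

Axelrod's model [3] is a standard model for the spread of culture. Each vertex has $F$ *features*, each feature holds a *trait*, and the list of traits is the *culture* of the vertex. The update rule is as follows.

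> Pick a random edge. With probability equal to the fraction of features on which its ends agree, pick a feature on which they disagree, and let a random end copy that feature from the other.

An edge whose ends agree on nothing cannot be used, and is called a *blockade*. The basic question is whether the population approaches consensus, or whether blockades freeze it into separate domains.

Axelrod chose the initial traits uniformly from $q$ values. Castellano, Marsili and Vespignani [5] used a Poisson law, so that the initial disorder could be varied continuously, and found an order–disorder transition in two dimensions. Vilone, Vespignani and Castellano [12] studied one dimension by simulation and mean-field approximation. They also reported a transition, at a position depending on the initial law. The resulting picture is that, with enough features, the line orders when the initial disorder is small.

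To our knowledge, all rigorous results concern uniform laws. Lanchier [8] proved that the model on $\mathbb Z$ *clusters* when $F=q=2$, meaning that any two sites agree with probability tending to one. Lanchier and Schweinsberg [11] extended this to $q=2$ and all $F\ge2$. The model *fixates* if almost surely every site changes only finitely often. Lanchier and Scarlatos [10] proved fixation when $(F,q)=(2,3)$, and when
$$q(1-1/q)^F>F(1-1/q). \tag{1}$$
For large $q$ this is the range $F<cq$, where $c=e^{-c}\approx0.567$. Lanchier and Moisson [9] treated two features with different numbers of traits.

We settle the question for the Poisson law. The ordered phase is a finite-size effect.

**Theorem 1.** *Let $F\ge2$, and let the initial law have infinite support, as does every Poisson law with positive mean. On $\mathbb Z$ the model fixates, and all final domains are finite. On the cycle $C_n$ the expected number of final domains is $\Theta(n)$. For every $\varepsilon>0$, the largest has at most $n^\varepsilon$ sites with probability tending to one.*

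This is a consequence of a result about rare traits.

**Theorem 2.** *For each $m\ge2$ there is $\lambda_m>0$, depending only on $m$, with the following property. Suppose that $m$ traits have probabilities in $(0,\lambda_m/F]$ under the initial law $\mu$. Then the model on $\mathbb Z$ fixates. Moreover, there is $C=C(F,\mu,m)$ such that, on $\mathbb Z$ and on every cycle,*
$$\Pr(\text{the final domain of a given site has at least }N\text{ sites})\le CN^{3/2-m}.$$

Thus for every $F$ there is a law on three traits which fixates. Also, every law with at least $F/\lambda_2+2$ traits in its support fixates, whatever their probabilities. The proof uses sites which hold the same rare trait in every feature. For each rare trait these have density at most $(\lambda_m/F)^F$, so simulations are unlikely to contain them.

For the uniform law, the conjecture is that the line fixates when $F<q$ and clusters when $F>q$ (see [10]). Our method also improves on (1).

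**Theorem 3.** *Let the initial law be uniform on $q$ traits. If $6F\le5(q-1)$, or if $(F,q)=(3,4)$, then the model on $\mathbb Z$ fixates and all final domains are finite.*

This completes the fixation half of the conjecture for three features. We do not settle that half for all $F$, and we prove nothing about clustering. The table compares the results.

| Initial law | Earlier work | This paper |
|---|---|---|
| Poisson | transition reported numerically | always fixates |
| Two traits of probability at most $\lambda_2/F$ | uniform case only | fixates |
| Uniform, $q$ large | fixates for $F\le0.567q$ | fixates for $F\le\frac56(q-1)$ |
| Uniform, $F=3$ | fixates for $q\ge5$ | fixates for $q\ge4$ |

### The model

The graph is $\mathbb Z$ or $C_n$, and $F\ge2$. Initially all features of all sites hold independent traits with law $\mu$ on a countable set. Each edge has a Poisson clock of rate one. Suppose it rings when the ends disagree on $\nu\ge1$ features. Then, with probability $1-\nu/F$, an *update* is made: one of these $\nu$ features and one end are chosen uniformly, and that end copies the feature from the other end. A *domain* is a maximal interval of sites with the same culture.

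### Structure of the paper

Each feature is a voter model whose edge rates are set by the other features, and may vanish. The usual duality with random walks is therefore unavailable.

We take our approach from the analysis of discordant voting on the cycle by Cooper, Dyer, Frieze and Rivera [6]. Their potential is a concave function of the run lengths, and they show that each discordant edge separately makes a negative contribution to its drift. An estimate of this kind does not depend on how often each edge is chosen.

In Section 2 we use such a potential to bound how far traits travel, and show that the bounds multiply. Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4.

## 2 Families and a concave potential

A *slot* is a pair $s=(a,i)$, where the site $a$ is its *origin* and $i$ is a feature. Its trait is the one initially held there. The *family* of $s$ starts as $\{a\}$. When $y$ copies feature $i$ from $x$, it leaves its own family for that feature and joins that of $x$.

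Each family is an interval, possibly empty, whose ends move one step at a time. On $C_n$ we lift this interval to $\mathbb Z$. The *reach* $\rho_s(t)$ is the greatest distance from $a$ of any site which has belonged to the family by time $t$.

Suppose the ends of an edge $e$ disagree on feature $i$. Then two families with different traits meet at $(e,i)$. One possible update enlarges the first and shrinks the second, and the other does the reverse. These two updates have equal rates. We call this property *fairness*.

**Lemma 4.** *If there are edges of $\mathbb Z$ which are never used, arbitrarily far out in both directions, then almost surely every site changes finitely often. On $C_n$ the number of updates is almost surely finite.*

*Proof.* Fix a finite interval, and stop when one of its two boundary edges is first used. The sum of the squared lengths of the families originating in the interval is bounded. By fairness, each update inside the interval increases it by 2 in expectation. So the expected number of these updates is finite. There are only countably many intervals. The same sum works on $C_n$. ∎

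Call a finite set $S$ of slots *separated* if it is a singleton or all its slots have the same trait. No update involves two families of a separated set.

A *potential* for $S$ is a function $Q\in[0,1]$ of the history of its families, which changes only when one of them changes. If one of these families ends at $(e,i)$, write $Q^+$ and $Q^-$ for the values after the updates there which enlarge and shrink it. We call $Q$ *concave* if we always have
$$Q^-\le Q^+,\qquad Q^++Q^-\le2Q. \tag{2}$$

**Lemma 5.** *A finite product of concave potentials for disjoint separated sets is a supermartingale.*

*Proof.* The product is bounded and jumps at a bounded rate. By fairness, it suffices to show that averaging over the two updates at any $(e,i)$ does not increase it. If just one factor is affected, this is (2). Otherwise two factors $Q_1,Q_2$ are affected, in opposite directions. Since $(Q_1^+-Q_1^-)(Q_2^+-Q_2^-)\ge0$,
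$$Q_1^+Q_2^-+Q_1^-Q_2^+\le\tfrac12(Q_1^++Q_1^-)(Q_2^++Q_2^-)\le2Q_1Q_2. \qquad ∎$$

Fix a slot $s=(a,i)$ and a target site $z$. Put $u_{s,z}=1$ if the family has ever contained $z$, and $u_{s,z}=0$ if it has died without doing so. Otherwise put
$$u_{s,z}=\frac{\ell}{\ell+g},$$
where $\ell$ is the length of the family and $g\ge1$ is its distance from $z$. The formula gives the correct values when $\ell$ or $g$ first becomes zero.

An update at the end nearer to $z$ changes $\ell$ by $\pm1$ and preserves $\ell+g$. An update at the other end changes $\ell$ by $\pm1$ and preserves $g$, and $\ell/(\ell+g)$ is increasing and concave in $\ell$. So (2) holds at both ends, and $u_{s,z}$ is a concave potential. Its initial value is $1/(1+|z-a|)$.

We compare the reaches with independent variables. Under $\Pr^*$, let the initial configuration have its usual law. Let the $\rho_s$ be independent of it and of each other, with
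$$\Pr{}^*(\rho_s\ge r)=\frac2{r+1}\qquad(r\ge1).$$
Part (a) of the next lemma is analogous to the negative correlation of coalescing random walks [2].

**Lemma 6.**

*(a) On $\mathbb Z$, let $S$ be a finite set of slots, with origins $a_s$ and targets $z_s$. The probability that all their families reach their targets is at most $\prod_{s\in S}(1+|z_s-a_s|)^{-1}$.*

*(b) Fix a time $t$ and a finite set $V$ of sites. For each of finitely many traits $k$, let $A^k$ be an event determined by the initial configuration and by the reaches at time $t$ of the slots with trait $k$ and origin in $V$. If each $A^k$ is increasing in these reaches, then $\Pr(\bigcap_kA^k)\le\Pr^*(\bigcap_kA^k)$.*

*Proof.* For (a), apply Lemma 5 to $\prod_s u_{s,z_s}$.

For (b), condition on the initial configuration. For $s=(a,i)$ and $r\ge1$, let
$$U_s(r)=\min\{1,\ u_{s,a+r}+u_{s,a-r}\}.$$
This is a concave potential, because $\min\{1,\cdot\}$ is increasing and concave. It is non-increasing in $r$ and tends to zero. Hence it is the tail of a random variable $\hat\rho_s$, which satisfies $\hat\rho_s\ge\rho_s$. Initially $U_s(r)=2/(r+1)$.

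Let $Q_k$ be the probability of $A^k$ when the reaches are replaced by independent variables $\hat\rho_s$ with the current tails. For bounded increasing $f$,
$$\mathbf Ef(\hat\rho_s)=f(0)+\sum_{r\ge1}\big(f(r)-f(r-1)\big)U_s(r).$$
So $Q_k$ is affine in each $U_s$, with non-negative coefficients. An update involves at most one family of trait $k$, and therefore $Q_k$ is concave.

By Lemma 5, $\prod_kQ_k$ is a supermartingale. At time $t$ it equals one on $\bigcap_kA^k$. At time zero it equals the conditional $\Pr^*$-probability of $\bigcap_kA^k$. ∎

## 3 Fixation with rare traits

Let $\mathcal K$ be a set of $m$ traits with probabilities in $(0,\lambda/F]$. The constant $\lambda\le1/16$ will be chosen below.

### Compartments

For $k\in\mathcal K$, a *$k$-site* is a site with initial culture $(k,\dots,k)$. It is *intact* at time $t$ if neither neighbour has held trait $k$, in any feature, up to that time. The two edges at an intact site have always been blockades.

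A *compartment* is a maximal interval with no intact site. It may be the whole cycle. On $\mathbb Z$, the compartments at time $t$ are almost surely finite. Indeed, with positive probability a given site is a $k$-site, its neighbours start without trait $k$, and no clock at these neighbours rings by time $t$. These events are independent for well separated sites.

A slot $s=(a,i)$ *hits* the $k$-site $x\ne a$ if it has trait $k$ and $\rho_s+1\ge|a-x|$. The next lemma uses an argument of Aizenman and Lebowitz [1] from bootstrap percolation.

**Lemma 7.** *A compartment with $L$ sites at time $t$ contains a site $o$ with the following property. For every integer $1\le\ell\le L/5$ there is an interval $I\ni o$, with $\ell\le|I|<2\ell$, in which every $k$-site ($k\in\mathcal K$) is hit by a slot whose origin is within distance one of $I$.*

*Proof.* An update changes one site, and the neighbour which it copies is not intact. So intact sites are lost one at a time. Each loss merges that site with the one or two compartments beside it.

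Trace the given compartment backwards in time, following the longer part at each merger. This ends at a compartment $I_0$ of time zero. Choose $o\in I_0$.

If $\ell\le|I_0|$, let $I$ be a subinterval of $I_0$ of length $\ell$ containing $o$. Every $k$-site in $I$ has a neighbour which starts with trait $k$, and so is hit.

Otherwise, let $I$ be the first compartment in the chain with at least $\ell$ sites. Then $|I|\le2(\ell-1)+1$. Let $x\in I$ be a $k$-site. If it was not intact at time zero, it is hit as before. If it was, consider the family which first brought trait $k$ to a neighbour of $x$. Its origin $a$ is not $x$, as the edges at $x$ had not been used. It lay within $I$ throughout, as it could not pass an intact site. So $a\in I$, and its reach is at least $|a-x|-1$. ∎

Let $K=4^{m+1}$, and use coordinates in which $o=0$. Define the intervals of sites
$$V_j=[-2K^j,2K^j],\qquad J_j^+=[K^j/4,K^j/2),\qquad J_j^-=-J_j^+.$$
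Fix a large integer $j_0$. For $h\ge j_0$, let $A_h(o)$ be the following event:

> For every $k\in\mathcal K$ and $j_0\le j\le h$, in at least one of $J_j^+,J_j^-$ all the $k$-sites are hit by slots with origin in $V_j$.

Taking $\ell=K^j$ in Lemma 7 shows that a compartment with at least $5K^h$ sites contains a site $o$ for which $A_h(o)$ holds. On a cycle this requires $n\ge5K^h$, so we may identify $V_h$ with an interval of $\mathbb Z$ and measure distances there. By Lemma 6(b),
$$\Pr(A_h(o))\le\Pr{}^*(A_h(o)). \tag{3}$$

### Independent reaches

We now work under $\Pr^*$. Define shells $\Sigma_{j_0}=V_{j_0}$ and $\Sigma_j=V_j\setminus V_{j-1}$ for $j>j_0$. Then $J_j^\pm\subset\Sigma_j$.

Let $G_j$ be the event that, for some $k\in\mathcal K$ and some sign, all the $k$-sites in $J_j^\pm$ are hit by slots with origin in $\Sigma_j$. We bound it by the second moment method for random coverings [7, Chapter 11].

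**Lemma 8.** *As $j\to\infty$, uniformly in $j_0\le j$,*
$$\Pr{}^*(G_j)\le2m(51^{16\lambda}-1)+o(1).$$

*Proof.* Fix $k$, with probability $p$, and fix $J=J_j^+$ or $J_j^-$. Put $L=K^j$, so that $|J|=L/4$. A slot at distance $d$ from a $k$-site hits it with probability $\pi(d)=p\min\{1,2/d\}$. We use the bound $1-\pi\ge e^{-2\pi}$.

Let $E_x$ be the event that $x\in J$ is a $k$-site which is not hit from $\Sigma_j$. Then
$$\Pr{}^*(E_x)=p^F\prod_{a\in\Sigma_j\setminus\{x\}}\big(1-\pi(|a-x|)\big)^F\ge p^F(4eL)^{-8\lambda}.$$

Let $x,y\in J$ be at distance $d\ge1$, and put $r(a)=\max\{|a-x|,|a-y|\}$. To bound $\Pr^*(E_x\cap E_y)$, we require only that $x,y$ are $k$-sites and that each slot elsewhere in $\Sigma_j$ misses the nearer of them. This gives
$$\frac{\Pr^*(E_x\cap E_y)}{\Pr^*(E_x)\Pr^*(E_y)}\le(1-p)^{-2F}\prod_{a\in\Sigma_j\setminus\{x,y\}}\big(1-\pi(r(a))\big)^{-F}.$$
The function $r(a)$ takes values in $[d/2,4L]$, each at most twice. Hence $\sum_a1/r(a)\le2\ln(8eL/d)$, and the ratio is at most
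$$e^{4\lambda}(8eL/d)^{8\lambda}\le(40L/d)^{8\lambda}.$$

Let $Z=|J|^{-1}\sum_{x\in J}\mathbf 1_{E_x}/\Pr^*(E_x)$, which has mean one. The diagonal terms contribute $O(L^{8\lambda-1})=o(1)$ to its second moment. Since $16\lambda\le1$, Jensen's inequality bounds the other terms by
$$\Big(|J|^{-2}\sum_{x\ne y}\big(40L/|x-y|\big)^{1/2}\Big)^{16\lambda}\le\big(4\sqrt{160}\big)^{16\lambda}\le51^{16\lambda}.$$
So $\Pr^*(Z=0)\le\operatorname{Var}Z\le51^{16\lambda}-1+o(1)$. Now sum over $k$ and the two signs. ∎

**Lemma 9.** *There is a choice $\lambda=\lambda_m$, depending only on $m$, such that for $j_0$ large enough,*
$$\Pr{}^*(A_h(o))\le K^{(1/2-m)(h-j_0+1)}.$$

*Proof.* Let $R_l^k$ be the largest $d\ge1$ for which some slot of trait $k$ in $\Sigma_l$ has $\rho_s+1\ge K^{l+d}/8$. Put $R_l^k=0$ if there is no such $d$.

Suppose that $A_h(o)$ holds and $G_j$ fails. Then for each $k$, some $k$-site in $J_j^+\cup J_j^-$ is hit from a shell $\Sigma_l$ with $l<j$. The distance covered is at least $K^j/4-2K^{j-1}\ge K^j/8$, and so $R_l^k\ge j-l$. For given $k$, the shell $\Sigma_l$ can therefore account for at most $R_l^k$ values of $j$. Summing over $k$, we see that $A_h(o)$ implies
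$$\sum_{j=j_0}^hY_j\ge m(h-j_0+1),\qquad\text{where}\quad Y_j=m\mathbf 1_{G_j}+\sum_{k\in\mathcal K}R_j^k. \tag{4}$$
The $Y_j$ are independent, since $Y_j$ depends only on the slots in $\Sigma_j$.

There are at most $5FK^j$ slots in $\Sigma_j$. For $d\ge1$, each witnesses $R_j^k\ge d$ with probability at most $16(\lambda/F)K^{-j-d}$. Different traits need different slots. So for any $\mathcal K'\subseteq\mathcal K$ and $d_k\ge1$, a union bound gives
$$\Pr{}^*(R_j^k\ge d_k\text{ for all }k\in\mathcal K')\le\prod_{k\in\mathcal K'}80\lambda K^{-d_k}.$$
Put $b=K/2$ and $T_j=\prod_kb^{R_j^k}$. Expanding the bounds $b^R\le1+\sum_{d\ge1}b^d\mathbf 1_{\{R\ge d\}}$ gives $\mathbf E^*T_j\le(1+80\lambda)^m$. Also
$$b^{Y_j}\le1+b^m\mathbf 1_{G_j}+b^m(T_j-1).$$
By Lemma 8 we can choose $\lambda$ in terms of $m$ alone, and then $j_0$, so that $\mathbf E^*b^{Y_j}\le2$ for all $j\ge j_0$. By Markov's inequality, (4) has probability at most $(2b^{-m})^{h-j_0+1}$. Finally, $2b^{-m}=K^{1/2-m}$. ∎

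**Proof of Theorem 2.** We may assume $N\ge5K^{j_0}$. Suppose that at time $t$ the given site lies in a compartment with $L\ge N$ sites. Choose $h$ with $5K^h\le L<5K^{h+1}$. Then $A_h(o)$ holds for one of at most $10K^{h+1}$ sites $o$. By (3) and Lemma 9, the probability of such a compartment is at most
$$\sum_{h:\ 5K^{h+1}>N}10K^{h+1}K^{(1/2-m)(h-j_0+1)}\le CN^{3/2-m}.$$
This is uniform in $t$. Compartments only grow, so the bound also holds for their limits.

On $\mathbb Z$ the limiting compartments are therefore finite, and are bounded by sites which stay intact for ever. Lemma 4 gives fixation. On either graph, a final domain is a single intact site or lies within a limiting compartment. ∎

**Proof of Theorem 1.** A law with infinite support satisfies the hypothesis of Theorem 2 for every $m$. This proves the statement for $\mathbb Z$.

On $C_n$, there is a constant $N_0$ such that each site ends in a domain of length at most $N_0$ with probability at least $1/2$. So the expected number of domains is at least $n/(2N_0)$. The expected number of sites in domains longer than $n^\varepsilon$ is $O(n^{1+\varepsilon(3/2-m)})$, which tends to zero if $m>3/2+1/\varepsilon$. ∎

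## 4 Fixation with uniform traits

We use the particle description and edge weights of Lanchier and Scarlatos [10], which build on Bramson and Griffeath [4]. Condition (1) says that the mean weight is positive, so that a typical long interval has more than enough blockades to absorb its own particles. Lemma 6(a) shows that only logarithmically many particles enter an interval from outside. This lets us use rare intervals of large weight, even when the mean is negative.

### Particles and weights

Place a particle at $(e,i)$ if the ends of $e$ disagree on feature $i$. An update moves a particle to one of the two adjacent edges, across the site which changes. If it lands on another particle of the same feature, there is a *collision*.

Identify the traits with $\mathbb Z_q$, and label each particle by the difference of the traits across its edge. Initially the labels are independent and uniform on the non-zero residues. Labels add at a collision. The sum is zero with probability $1/(q-1)$, and is otherwise again uniform on the non-zero residues. The jump rates do not depend on the labels. By induction, given the history of the particles, each collision destroys both particles with probability $1/(q-1)$, and otherwise leaves one.

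Families and fixation are determined by the particle jumps, so we may construct the particle system directly. We sample three things in advance:

1. The initial particles.
2. The direction of the first jump from each position $(e,i)$.
3. For each initial blockade $e$, a geometric variable $\psi_e\ge1$ with mean $q-1$. The first $\psi_e-1$ collisions at $e$ leave one particle. The next destroys both, and *breaks* the blockade.

If $e$ starts with $\nu_e$ particles, its weight is
$$w_e=-\nu_e+(\psi_e+1)\mathbf 1_{\{\nu_e=F\}}.$$
Group the edges into *cells* of two consecutive edges $e,e'$. A feature $i$ is *paired* in the cell if neither edge is initially a blockade, both $(e,i)$ and $(e',i)$ are initially occupied, and their first jumps point towards each other. The cell has weight $W=w_e+w_{e'}+D$, where $D$ is the number of paired features. The cell weights are independent and identically distributed.

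A *block* $B$ is a union of consecutive cells, with end sites $z<z'$, and $W(B)$ is its total weight. It is *destroyed* once all its initial blockades have been broken. An *invader* of $B$ is a family with origin left of $z$ which reaches $z$, or with origin right of $z'$ which reaches $z'$.

**Lemma 10.** *A block $B$ which is destroyed by time $t$ has had at least $W(B)$ invaders by time $t$.*

*Proof.* The net inflow of particles equals the number now in $B$, plus the number lost in collisions in $B$, minus the initial number. Each initial blockade $e$ accounts for $\psi_e+1$ losses. The two particles of a paired feature stay in place until there is a collision at one of their positions. So each paired feature accounts for a further loss, or for a particle still in $B$. The net inflow is therefore at least $W(B)$.

Now fix a feature. Call its families *left*, *current* or *right* according to their position relative to $z'$. When a particle crosses $z'$ inwards, the current family becomes left and a right family becomes current. An outward crossing does the reverse. We apply this rule even if the current family dies, and dead families then keep their status.

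The net inflow at $z'$ is thus the number of families which have ceased to be right, minus the number which have become right. This is at most the number of invaders of that feature at $z'$. The same argument applies at $z$. ∎

### A criterion for fixation

**Lemma 11.** *If $\mathbf Ee^{W/(2F)}>1$, where the value $\infty$ is allowed, then the model fixates and all final domains are finite.*

*Proof.* Choose $M$ and $0<\beta<1/(2F)$ so that $\mathbf Ee^{\beta\min\{W,M\}}>1$. Consider the sum of $\ell$ truncated cell weights. Its exponential moment at $\beta$ grows exponentially in $\ell$, while it takes only $O(\ell)$ values. So for some $\ell$, it takes some value $H$ with probability greater than $e^{-\beta H}$. Necessarily $H>0$. Fix these $\ell$ and $H$. By concatenation, a block of $r\ell$ cells satisfies
$$\Pr(W(B)\ge rH)\ge e^{-\beta rH}. \tag{5}$$

Choose $\delta>0$ with $2F\beta(1+\delta)<1$. For large $j$, put
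$$\Lambda=2F(j+4)\ln2,\qquad r=\lceil(1+\delta)\Lambda/H\rceil.$$
The interval $[2^j,2^{j+1}]$ contains $\Omega(2^j/j)$ disjoint blocks of $r\ell$ cells. Call such a block *strong* if $W(B)\ge rH$. The number of strong blocks is binomial. By (5) and the choice of $\delta$, its mean $M_j$ grows exponentially in $j$.

Let $X(B)$ count the invaders of $B$, over all time, whose origins are within distance $2^{j+3}$ of the end they reach. Condition on the data sampled in advance for the edges of $B$. Jumps from edges outside $B$ remain fair. A family from outside has both its boundary edges outside $B$ until it reaches its target, after which its potential is constant. So the proof of Lemma 6(a) applies under this conditioning. Expanding $(1+\delta)^{X(B)}$ over sets of invaders gives
$$\mathbf E\big[(1+\delta)^{X(B)}\mid B\text{ strong}\big]\le\prod_{d=1}^{2^{j+3}}\Big(1+\frac\delta{d+1}\Big)^{2F}\le e^{\delta\Lambda}.$$
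Hence
$$\Pr(X(B)\ge rH\mid B\text{ strong})\le e^{-\gamma\Lambda},\qquad\gamma=(1+\delta)\ln(1+\delta)-\delta>0.$$

By Chebyshev's inequality, there are more than $M_j/2$ strong blocks, except with probability at most $4/M_j$. By Markov's inequality, fewer than $M_j/2$ of them have $X(B)\ge rH$, except with probability at most $2e^{-\gamma\Lambda}$. Both bounds are summable in $j$. So almost surely, for all large $j$, each of the intervals $\pm[2^j,2^{j+1}]$ contains a block $B_j^\pm$ with
$$X(B_j^\pm)<W(B_j^\pm).$$

Suppose one of these blocks is destroyed by time $t$. By Lemma 10, it has had an invader from distance more than $2^{j+3}$. That family has crossed every edge of $[2^{j+1},2^{j+2}]$ or of its reflection. So $B_{j+1}^+$ or $B_{j+1}^-$ is also destroyed by time $t$.

Repeating this, for every $h>j$ all the edges of one of the intervals $\pm[2^h,2^{h+1}]$ have been used by time $t$. But almost surely, for every integer $t$ and all large $h$, both intervals contain an edge whose clock has not rung by time $t$. This is a contradiction.

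So for all large $j$, both $B_j^+$ and $B_j^-$ contain a blockade which never breaks. Lemma 4 completes the proof. ∎

**Proof of Theorem 3.** Put $x=1/(2F)$, $\theta=e^x$ and $\Phi=\mathbf E\theta^{w_e}$. Then $\mathbf E\theta^W\ge\Phi^2$. We have
$$\mathbf E\theta^{\psi}=\frac1{1-(q-1)(1-e^{-x})}$$
if the denominator is positive, and $\mathbf E\theta^\psi=\infty$ otherwise.

Suppose that $6F\le5(q-1)$. Then $(q-1)(1-e^{-x})\ge\frac35(1-\frac x2)$, and so
$$\mathbf E\theta^{\psi+1}\ge\frac{1+x}{\frac25+\frac{3x}{10}}\ge\frac52.$$
An edge is initially a blockade with probability $(1-1/q)^F\ge e^{-F/(q-1)}\ge e^{-5/6}$. Since $\nu_e\le F$,
$$\Phi\ge e^{-1/2}\Big(1+\tfrac32e^{-5/6}\Big)>\frac{1.651}{1.649}>1,$$
and Lemma 11 applies.

Now let $(F,q)=(3,4)$, so that $\theta=e^{1/6}$. Then
$$\Phi=\frac1{64}\Big(1+9\theta^{-1}+27\theta^{-2}+\frac{27\theta^{-1}}{3-2\theta}\Big)>0.997.$$
Here we need the paired features. Let
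$$\alpha=\mathbf E\big[\theta^{w_e};\ \nu_e<3\text{ and }(e,1)\text{ is occupied}\big]=\frac{3\theta^{-1}+18\theta^{-2}}{64}>0.241.$$
There are three features, and two given first jumps point towards each other with probability $1/4$. Using $\theta^D\ge1+(\theta-1)D$,
$$\mathbf E\theta^W\ge\Phi^2+\tfrac34(\theta-1)\alpha^2>0.994+0.007>1.$$
Lemma 11 again applies. ∎

## References

[1] M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. *J. Phys. A* 21 (1988).

[2] R. Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. *Ann. Probab.* 9 (1981).

[3] R. Axelrod. The dissemination of culture: a model with local convergence and global polarization. *J. Conflict Resolution* 41 (1997).

[4] M. Bramson and D. Griffeath. Flux and fixation in cyclic particle systems. *Ann. Probab.* 17 (1989).

[5] C. Castellano, M. Marsili and A. Vespignani. Nonequilibrium phase transition in a model for social influence. *Phys. Rev. Lett.* 85 (2000).

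[6] C. Cooper, M. Dyer, A. Frieze and N. Rivera. Discordant voting processes on finite graphs. arXiv preprint (2016).

[7] J.-P. Kahane. *Some Random Series of Functions*, 2nd edition. Cambridge University Press (1985).

[8] N. Lanchier. The Axelrod model for the dissemination of culture revisited. *Ann. Appl. Probab.* 22 (2012).

[9] N. Lanchier and P.-H. Moisson. Fixation results for the two-feature Axelrod model with a variable number of opinions. *J. Theoret. Probab.* 29 (2016).

[10] N. Lanchier and S. Scarlatos. Fixation in the one-dimensional Axelrod model. *Ann. Appl. Probab.* 23 (2013).

[11] N. Lanchier and J. Schweinsberg. Consensus in the two-state Axelrod model. *Stochastic Process. Appl.* 122 (2012).

[12] D. Vilone, A. Vespignani and C. Castellano. Ordering phase transition in the one-dimensional Axelrod model. *Eur. Phys. J. B* 30 (2002).
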